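\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{The threshold for oriented diameter $r$\\ and the hitting time of oriented diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph $G$ gives each edge a direction, and the smallest diameter of an orientation is called the oriented diameter $\od(G)$. It is never less than $\diam(G)$. For every fixed $r\ge2$, we show that the sharp threshold for $\od(G)\le r$ in the random graph $\Gnp$ is given by $n^{r-1}p^r=2^r(1-1/r)\log n$. For $r\ge3$ this lies strictly between the threshold for diameter $r$ and the point at which a random orientation succeeds. The lower bound follows from a statement about all subgraphs of a random graph of this density: diameter $r$ requires on average $(1-1/r-o(1))\log n$ walks of length $r$ per pair of vertices. For $r=2$ we also find the hitting time. With high probability, the random graph process has oriented diameter $2$ as soon as every two vertices are joined by two paths of length at most $2$.
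\end{abstract}

\section{Introduction}

The oriented diameter measures how far apart the vertices of a graph must become when all its edges are made one-way. The \emph{diameter} of a digraph is the least $r$ such that every vertex can be reached from every other by a directed path of length at most $r$. The \emph{oriented diameter} $\od(G)$ of a graph $G$ is the least diameter of an orientation of $G$. By a theorem of Robbins \cite{robbins}, it is finite exactly when $G$ is connected and bridgeless. Chv\'atal and Thomassen \cite{ct} bounded it for such graphs in terms of the diameter, and proved that deciding whether $\od(G)=2$ is NP-hard. See \cite{ai} for recent work on their extremal problem.

Clearly $\od(G)\ge\diam(G)$. We will ask when equality holds in the Erd\H{o}s--R\'enyi random graph $G\sim\Gnp$, in which each possible edge on a set $V$ of $n$ vertices appears independently with probability $p$. An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$. A sequence $p^*(n)$ is a \emph{sharp threshold} for a property if, for every $\epsilon>0$, the property holds whp when $p\ge(1+\epsilon)p^*$ and fails whp when $p\le(1-\epsilon)p^*$.

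Bollob\'as \cite{bollobas} showed that the sharp threshold for $\diam(G)\le r$ is at $n^{r-1}p^r=2\log n$. The usual way to find a good orientation is to choose one at random, as Czabarka, Dankelmann and Sz\'ekely \cite{cds} do for dense graphs. In $\Gnp$ this works once $n^{r-1}p^r\ge(2^{r+1}+\epsilon)\log n$. We know of no earlier improvement on these two bounds.

The closest earlier work concerns the rainbow connection number, where the edges receive colours instead of directions. Heckel and Riordan \cite{hr1} proved that rainbow connection number $2$ and diameter $2$ whp have the same hitting time. For $r\ge3$ they conjectured in \cite{hr2} that the threshold lies where a random colouring gives each pair $(1-1/r)\log n$ usable paths on average. At this point there are roughly as many unjoined pairs as edges. They proved the upper bound, and supported the lower bound by a heuristic which treats the pairs as independent. Our first result shows that for orientations, the corresponding prediction is correct for every $r$.

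\begin{theorem}\label{threshold}
Fix $r\ge2$ and let $c_r=2^r(1-1/r)$. Then $\frac{(c_r\log n)^{1/r}}{n^{1-1/r}}$ is a sharp threshold for the property $\od(G)\le r$.
\end{theorem}

Applying this for $r$ and $r+1$, and using \cite{bollobas}, we obtain the following.

\begin{corollary}
Fix $r\ge3$ and $c>2$, let $n^{r-1}p^r=c\log n$, and let $G\sim\Gnp$. If $c<c_r$, then whp $\od(G)=\diam(G)+1=r+1$. If $c>c_r$, then whp $\od(G)=\diam(G)=r$.
\end{corollary}

For $r\ge3$, just below the threshold every pair is joined by order $\log n$ paths of length $r$, so no single pair is an obstruction. We will deduce the lower bound from a more general result. By a \emph{digraph in $G$} we mean a digraph on $V$ whose arcs are edges of $G$. Each edge may be used in one direction, in both, or not at all.

\begin{theorem}\label{walks}
Fix $r\ge3$ and $\epsilon>0$, let $n^{r-1}p^r=\Theta(\log n)$, and let $G\sim\Gnp$. Then whp every digraph in $G$ of diameter at most $r$ has at least $(1-1/r-\epsilon)n^2\log n$ directed walks of length $r$.
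\end{theorem}

In particular, every spanning subgraph of diameter at most $r$ has maximum degree $\Delta$ with $\Delta^r\ge(1-1/r-o(1))n\log n$. This exceeds the Moore bound by a factor of order $\log n$.

Since $c_2=2$, the case $r=2$ is critical, and here we can say much more. The \emph{random graph process} $(G_t)$ adds the edges of the complete graph on $V$ one at a time, in a uniformly random order. The \emph{hitting time} $\tau_{\mathcal A}$ of an increasing property $\mathcal A$ is the first $t$ with $G_t\in\mathcal A$. Let
\begin{align*}
\mathcal O&=\{G:\od(G)\le2\},\\
\mathcal P&=\{G:\text{any two vertices are joined by two paths of length at most }2\}.
\end{align*}
Both properties are increasing. A path can be used in only one direction, so $\tau_{\mathcal P}\le\tau_{\mathcal O}$.

\begin{theorem}\label{hitting}
In the random graph process, whp $\tau_{\mathcal O}=\tau_{\mathcal P}$.
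\end{theorem}

\begin{corollary}\label{limit}
Let $np^2=2\log n+\log\log n+c$, where $c$ is a constant, and let $G\sim\Gnp$. Then $\Pb(\od(G)=2)\to e^{-e^{-c}}$.
\end{corollary}

The repair argument of \cite{hr1} does not carry over to Theorem~\ref{hitting}. In a random orientation at time $\tau_{\mathcal P}$, a typical edge lies on the only directed $2$-path of order $(\log n)^{1/4}$ pairs. Reversing it to join one pair would therefore separate many others.

To state the main steps of the proofs, we need some notation. Write $d=np$ and $m=n^2p$. A \emph{pair} is an ordered pair of distinct vertices unless stated otherwise, and a path is \emph{short} if it has length at most $r$. For a digraph $D$ in $G$ and a pair $f=(u,v)$, let $k_f$ be the number of short directed paths from $u$ to $v$ in $D$.

\begin{definition}
Given $D$, a set $S\subset E(G)$ and $\gamma>0$, a pair $f$ is \emph{$S$-joined} if one of its short directed paths has all its edges in $S$. It is \emph{$(\gamma,S)$-weak} if it is not $S$-joined and $k_f\le\gamma\log n$.
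\end{definition}

We realise the process by giving the possible edges independent uniform arrival times in $[0,1]$, and write $G(p)\sim\Gnp$ for the graph at time $p$. Our theorems follow from four propositions. The first two construct orientations.

\begin{proposition}\label{two}
Let $np_0^2=2\log n-\frac1{10}\log\log n$. Let $G^*$ consist of $G(p_0)$ and, for every two vertices, the first two paths of length at most $2$ to appear between them. Then whp $\od(G^*)=2$.
\end{proposition}

\begin{proposition}\label{upper}
Fix $r\ge3$ and $\epsilon>0$. If $n^{r-1}p^r=(1+\epsilon)c_r\log n$ and $G\sim\Gnp$, then whp $\od(G)\le r$.
\end{proposition}

In the other two, $r\ge3$ is fixed, $n^{r-1}p^r=\Theta(\log n)$ and $G\sim\Gnp$.

\begin{proposition}\label{few}
For every $\epsilon>0$ there are $\gamma,C>0$ such that whp the following holds. For every digraph in $G$ of diameter at most $r$, there are a set $S$ of at most $Cm/\log n$ edges and a set $U$ of at least $(1-\epsilon)n$ vertices such that at most $mn^\epsilon$ pairs in $U$ are $(\gamma,S)$-weak.
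\end{proposition}

\begin{proposition}\label{many}
For all $0<\epsilon<1/2$ and $\gamma,C>0$, whp the following holds. For every digraph in $G$ with at most $(1-1/r-\epsilon)n^2\log n$ directed walks of length $r$, every set $S$ of at most $Cm/\log n$ edges and every set $U$ of at least $(1-\epsilon/20)n$ vertices, more than $mn^{\epsilon/20}$ pairs in $U$ are $(\gamma,S)$-weak.
\end{proposition}

\section{Proofs}

We first deduce the theorems, and then prove the four propositions in turn. Throughout, $n$ is large, and $O^*(\cdot)$ hides a fixed power of $\log n$.

\subsection{Proofs of Theorems~\ref{threshold}, \ref{walks} and \ref{hitting}}

\begin{proof}[Proof of Theorem~\ref{walks}]
We may assume $\epsilon<1/2$. Apply Proposition~\ref{few} with $\epsilon/20$, and then Proposition~\ref{many} with the resulting $\gamma$ and $C$. No digraph satisfies both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hitting}]
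Since $np_0^2-2\log n\to-\infty$, whp $G(p_0)$ has diameter greater than $2$ by \cite{bollobas}. In that case the first graph of the process with property $\mathcal P$ contains $G^*$, and Proposition~\ref{two} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
Let $X$ count the unordered pairs with at most one common neighbour. Given $j$ distinct unordered pairs, each other vertex is a common neighbour of one of them with probability $jp^2+O(p^3)$, and of two with probability $O(p^3)$. As $np^3\to0$, the probability that $X$ counts all $j$ pairs is $O^*(n^{-2j})$, and it is asymptotic to $(np^2e^{-np^2})^j$ if they are disjoint. So the $j$th factorial moment of $X$ tends to $e^{-cj}$, and $\Pb(X=0)\to e^{-e^{-c}}$. Whp none of the counted pairs is an edge, and then $\mathcal P$ holds if and only if $X=0$. Now apply Theorem~\ref{hitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
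The property is increasing. So the case $r=2$ follows from Corollary~\ref{limit}, and the upper bound for $r\ge3$ follows from Proposition~\ref{upper}.

For the lower bound, we use that an orientation of a graph $G$ with maximum degree $\Delta$ has at most $n(\Delta/2)^r$ directed walks of length $r$. This is due to Sah, Sawhney and Zhao \cite{ssz} for tournaments, and the entropy proof works in general. If $(X_0,\dots,X_r)$ is a uniformly random directed walk, then its entropy is at most
\[
\log e(G)+\sum_{i=1}^{r-1}\E\log d^+(X_i).
\]
Reading the walk backwards gives the same bound with in-degrees. Average the two bounds, and use $d^+(v)d^-(v)\le\Delta^2/4$ and $e(G)\le n\Delta/2$.

If $n^{r-1}p^r=(1-\epsilon)c_r\log n$, then whp $\Delta\sim np$. Hence every orientation has at most $(1-\epsilon+o(1))(1-1/r)n^2\log n$ directed walks of length $r$. By Theorem~\ref{walks}, whp none has diameter at most $r$.
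\end{proof}

\subsection{Bounds for random variables and short paths}

We use the Chernoff and Hoeffding bounds freely (see \cite[Chapter 2]{jlr}). In particular, if $X$ is binomial with mean $\mu$, then
\begin{equation}\label{chernoff}
\Pb(X\le k)\le e^{-\mu}(e\mu/k)^k\quad(0<k\le\mu),\qquad \Pb(X\ge k)\le(e\mu/k)^k.
\end{equation}
If the expected number of members of a family of paths present in $\Gnp$ is $\mu$, then $(e\mu/k)^k$ also bounds the probability that $k$ edge-disjoint members are present. We will need the following consequence of hypercontractivity (see \cite[Chapter 10]{odonnell}).

\begin{lemma}\label{poly}
For all $k$ and $0<\tau<1$ there is $c>0$ such that every polynomial $Q$ of degree at most $k$ in independent Bernoulli variables with mean $1-\tau$ satisfies $\Pb(Q\ge\E Q)\ge c$.
\end{lemma}

For the rest of this subsection, let $r\ge3$, let $n^{r-1}p^r=\Theta(\log n)$ and let $G\sim\Gnp$. Thus $d^r=\Theta(n\log n)$. Let $A$ be the adjacency matrix of $G$, and let $J$ be the all-ones matrix. Whp all degrees are $(1+O(d^{-1/3}))d$, and $E=A-pJ$ has operator norm $O(\sqrt d)$ by \cite{vu}. It follows that for fixed $i\ge1$,
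\begin{equation}\label{powers}
A^i=E^i+K_i,\quad\text{where every entry of $K_i$ is }(1+O(d^{-1/3}))d^i/n.
\end{equation}
Indeed, $K_i=\sum_{a<i}A^a(pJ)E^{i-1-a}$. The rows of $E$ have sums $O(d^{2/3})$ and absolute sums at most $3d$, so the terms with $a<i-1$ fall within the error. We set $K_0=0$.

\begin{lemma}\label{overlap}
There is a constant $C_0$ such that whp the following hold.
\begin{enumerate}[(i)]
\item Among the short paths with both ends in any given set of four vertices, at most $C_0$ share an edge with another.
\item Any two vertices are joined by at most $C_0\log n$ short paths.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graph $F$, let $x(F)=v(F)-(1-1/r)e(F)$. If $F$ is fixed, the expected number of its copies in $G$ is $O^*(n^{x(F)})$. Adding a path of length $j$ with old ends, new edges and new inner vertices changes $x$ by $j/r-1$.

Start with the four vertices and no edges. Repeatedly take one of the paths $P$ in (i) which is not yet contained in our graph and shares an edge with another such path $P'$, and add both. If $P$ is not an entirely new path of length $r$, adding it lowers $x$ by at least $1/r$. If it is, then its inner vertices have degree $2$ after it is added. So $P'\ne P$ is neither present nor entirely new, and adding $P'$ lowers $x$ by at least $1/r$. If (i) fails and $C_0$ is large, we can do this $5r$ times. This gives a subgraph of bounded size with $x\le-1$, and whp there is none.

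Part (ii) follows from (i) and the bound on edge-disjoint paths.
\end{proof}

By (i), the short paths of two different unordered pairs have at most $rC_0$ edges in common. The next lemma says that few edges of $G$ can be predicted from the others, even with some advice.

\begin{lemma}\label{predict}
Fix $c>0$, and a rule which assigns to every graph $F$ on $V$ and every binary string $a$ a list $L(F,a)$ of at most $n^{2-c}$ possible edges. Whp, for all $F\subset G$ and all strings $a$ of any length $\ell\ge m$, the list $L(F,a)$ contains $O(\ell/\log n)$ edges of $G$ outside $F$.
\end{lemma}

\begin{proof}
Let $t=\lceil8\ell/(c\log n)\rceil$. The probability that $F$ and $t$ further listed edges are present is at most $p^{e(F)}(emn^{-c}/t)^t\le p^{e(F)}e^{-4\ell}$. Sum over $F$, $a$ and $\ell$, using $\sum_Fp^{e(F)}\le e^m$.
\end{proof}

\subsection{Proof of Proposition~\ref{two}}

\subsubsection{Overview}

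Let $p_1=(1-1/\log n)p_0$. We orient $G(p_1)$ at random, and try to join the remaining pairs with the edges that arrive between times $p_1$ and $p_0$. For any one orientation these edges are too few. We therefore keep a probability distribution on the possible sets of unjoined pairs, reveal the late edges in batches, and resample after each batch.

The resampling step comes from the proof by Mossel, Niles-Weed, Sun and Zadik \cite{mnsz} of the spread lemma of \cite{alwz,fknp}. We cannot afford the logarithmic loss in that lemma. Instead we choose afresh in each round which edges should serve which pairs. At first there are more unjoined pairs than late edges, so each edge has to serve many pairs. As in \cite{hr1}, pairs with very few paths are treated separately. Throughout this subsection, let
\[
\omega=(\log n)^{1/10},\qquad b=\omega\sqrt n,\qquad \rho=p_1/2000.
\]
Note that $n\rho^2=\Theta(\log n)$ and $n\rho(p_0-p_1)=\Theta(1)$.

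\subsubsection{First step: A random orientation}

Let $D$ be a uniformly random orientation of $G(p_1)$. Independently call each edge \emph{fixed} with probability $0.001$, and \emph{free} otherwise. Call an unordered pair \emph{sparse} if it is joined by at most $0.001\log n$ paths consisting of two free edges. For each sparse pair, \emph{flag} the edges of its first two paths of length at most $2$ in the process. Let $Z$ be the set of vertices in sparse pairs, and $Z^+$ the set of vertices on flagged edges. Every flagged edge meets $Z$.

For an orientation $\sigma$ of the free edges, orient the fixed edges as in $D$. Let $B(\sigma)$ be the set of pairs $(u,v)$ such that $\{u,v\}$ is not sparse and there is no directed $2$-path from $u$ to $v$ with both edges unflagged. The \emph{row} of $u$ consists of all pairs $(u,v)$, and its \emph{column} of all pairs $(v,u)$. Rows and columns are called \emph{lines}. We say that $\sigma$ is \emph{typical} if
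\begin{enumerate}[(a)]
\item no pair of $B(\sigma)$ has both ends in $Z$;
\item every line contains at most $b$ pairs of $B(\sigma)$;
\item for distinct $u,u'\notin Z^+$, at most $\log^2n$ vertices $v\notin Z^+$ have $(u,v),(u',v)\in B(\sigma)$.
\end{enumerate}

\begin{lemma}\label{typical}
Whp $|Z^+|\le n^{0.1}$, the flagged paths of different sparse pairs are vertex-disjoint, and the orientation of the free edges in $D$ is typical.
\end{lemma}

\begin{proof}
By (\ref{chernoff}), a given unordered pair is sparse with probability at most $n^{-1.98}$, which gives the first claim. Now fix two unordered pairs and a bounded set of vertices containing them. The number of vertices outside this set which are the middle of a free $2$-path for one of the pairs is binomial with mean at least $3.99\log n$. So both pairs are sparse with probability at most $n^{-3.9}$, whatever happens inside the set.

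Whp all flagged edges lie in $G(p^+)$, where $n(p^+)^2=3\log n$. Suppose the flagged paths of two sparse pairs meet. Then the pairs intersect, or a vertex of one is a common neighbour of the other in $G(p^+)$, or all four vertices have a common neighbour there. The expected number of such configurations, ignoring sparseness, is $O^*(n^3)$. So whp this does not happen, and each vertex is on at most two flagged edges.

For (a), take distinct $u,u',v,v'$. Count the other vertices which are the middle of a free $2$-path for $\{u,u'\}$ or $\{v,v'\}$, or of a directed path from $u$ to $v$. This count is binomial with mean at least $4.48\log n$, so it is at most $0.002\log n+4$ with probability at most $n^{-4.4}$. Hence whp every non-sparse pair in $Z$ has five directed $2$-paths, one of which is unflagged.

For (b), reveal the arcs at $u$, and let $W$ be its out-neighbourhood with any two vertices removed. We may assume $|W|\ge np_1/2-n^{0.3}$. Let $t=\lceil\log^2n\rceil$. Any $t$ given vertices other than $u$ receive no arc from $W$ with probability at most
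\[
(1-p_1/2)^{t(|W|-t)}\le x^t,\qquad\text{where }x=O\big((\log n)^{1/40}/\sqrt n\big).
\]
The probability that $b/2$ vertices receive no arc from $W$ is therefore at most $\binom ntx^t/\binom{b/2}t\le2^{-t}$. A union bound over $u$ and the removed vertices shows that whp each row has at most $b/2+|Z^+|$ pairs of $B(\sigma)$. The same applies to columns. For (c), use the union of the out-neighbourhoods of $u$ and $u'$. The failure probability is then at most $\binom nt(O(x^2))^t\le2^{-t}$.
\end{proof}

We now reveal $G(p_1)$, the fixed edges and their directions, and the arrival times of all edges meeting $Z$. The orientation $\sigma$ of the free edges is still uniformly random, and we may assume that it is typical with probability $1-o(1)$. Let $B_0=B(\sigma)$ if $\sigma$ is typical, and $B_0=\emptyset$ otherwise. A random set $B$ is \emph{$\theta$-spread} if $\Pb(T\subset B)\le\theta^{|T|}$ for every set $T$.

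\begin{lemma}\label{spread}
Whp the revealed information is such that $B_0$ is $e^{-\omega^2}$-spread.
\end{lemma}

\begin{proof}
Let $k=\lfloor(\log n)/3000\rfloor$ and $s_0=\sqrt n(\log n)^{0.35}$. We claim that whp, for every vertex $u$ and every set of $s\le s_0$ of its neighbours in $G(p_1)$, only $O(s/\log n)$ other vertices have $k$ neighbours in this set. We may assume $s\ge k$. Put $x=s/(np_1)\le(\log n)^{-0.15}$ and $j=\lceil12s/k\rceil$. If $j$ vertices each have $k$ neighbours in the set, they account for at least $jk/2$ edges. The expected number of such configurations is at most
\[
n(e/x)^s\,n^j(2esp_1/k)^{jk/2}\le n(e/x)^sn^jx^{jk/3}\le n(ex)^sn^{-3j}.
\]
Summing over $s$ proves the claim.

Let $T$ be a non-empty subset of $B(\sigma)$ for some typical $\sigma$, and let $L=\lceil4\omega^2\rceil$. Take a maximal edge-disjoint family of free unflagged $2$-paths, each joining a pair of $T$. If it has at least $L|T|$ members, then $\Pb(T\subset B_0)\le(3/4)^{L|T|}\le e^{-\omega^2|T|}$, as required.

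Otherwise the family forms a graph $F$ with fewer than $2L|T|$ edges, which meets every free unflagged $2$-path of every pair of $T$. So each pair has an end $u$ such that its other end has $k$ neighbours in the $F$-neighbourhood of $u$. Charge the pair to $u$. The charge to $u$ is at most $2\deg_F(u)(\log n)^{-1/4}$. This follows from the claim if $\deg_F(u)\le s_0$, and from (b) otherwise. Hence $|T|\le8L|T|(\log n)^{-1/4}<|T|$, a contradiction.
\end{proof}

\subsubsection{Second step: Plans for using the late edges}

Identify $V$ with $\mathbb Z_n$ and let $a=\lfloor n/5\rfloor$. We give each line of a vertex $u\notin Z$ a \emph{reservoir} of possible arcs. The row of $u$ gets the arcs $u\to y$ with $y-u\in\{1,\dots,a\}$, and its column gets the arcs $y\to u$ with $y-u\in\{a+1,\dots,2a\}$. In both cases we omit all $y$ that lie in $Z^+$ or are adjacent to $u$ in $G(p_1)$. The underlying edges are all distinct. Given what we have revealed, they belong to $G(p_0)$ independently, each with probability at least $p_0-p_1$.

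A row arc $u\to y$ \emph{covers} $(u,v)$ if $y\to v$ is a fixed arc of $D$. A column arc $y\to u$ covers $(v,u)$ if $v\to y$ is a fixed arc of $D$. These fixed arcs are unflagged, since $y\notin Z^+$.

\begin{lemma}\label{reservoir}
Whp the following hold for every line with a reservoir.
\begin{enumerate}[(i)]
\item Each pair of the line is covered by $\Theta(n\rho)$ arcs of the reservoir, and any two pairs are both covered by $O(\log n)$ of them.
\item Let $A,A'$ be subsets of the line of size at most $b$. For all $i$ and $j$, the number of arcs of the reservoir covering exactly $i$ pairs of $A$ and exactly $j$ pairs of $A'$ is $\pi n/5+O(n^{0.8})$. Here $\pi$ is the probability that a random set, containing each pair independently with probability $\rho$, has these intersection sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Each possible arc is a fixed arc of $D$ with probability $\rho$. Part (i) follows from the Chernoff bounds, since $|Z^+|\le n^{0.1}$ and any two vertices have $O(\log n)$ common neighbours. For (ii), first consider all $a$ values of $y$ except the ends of pairs in $A\cup A'$. These contribute independently, so a deviation of $n^{0.8}$ has probability at most $e^{-n^{0.6}}$. There are $e^{O(b\log n)}$ choices of the line, $A$, $A'$, $i$ and $j$. The excepted and omitted values of $y$ change the count by $O(n^{0.6})$.
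\end{proof}

Assume these properties from now on. A \emph{demand} is a set $B$ of pairs, each \emph{held} by one of its two lines, which must have a reservoir. A \emph{plan} for $B$ is a set $W$ of reservoir arcs, where each arc is \emph{responsible} for some pairs of $B$ that it covers, and no pair has two responsible arcs. We use two kinds of random plan.

A \emph{simple plan} has a parameter $h=o(n\rho)$. In each line holding at most $h$ pairs, go through these pairs in turn. For each, pick uniformly an unused arc of the reservoir which covers it, and make that arc responsible for it.

A \emph{block plan} has an integer \emph{scale} $s$ with $1/(\rho\omega)\le s\le b$. Put $k=\lceil s\rho\omega\rceil$ and $h=\lfloor s/(10k)\rfloor$. In each line holding more than $s$ and at most $2s$ pairs, let $A$ consist of the first $s$ of them, and let $Y(A)$ be the set of reservoir arcs covering exactly $k$ pairs of $A$. Make $h$ successive picks. Each is uniform among the arcs of $Y(A)$ that cover at least $k/2$ pairs of $A$ not covered by earlier picks, and is responsible for these new pairs.

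Since $k=O((\log n)^{0.7})$, Lemma~\ref{reservoir}(ii) gives $|Y(A)|=n^{1-o(1)}$. At most a tenth of $A$ is ever covered. So by the same lemma and Markov's inequality, at least half of $Y(A)$ is available at every pick.

\begin{lemma}\label{collide}
There is a constant $C$ with the following property. Let $W,\tilde W$ be independent plans of the same kind, with the same parameters, for given demands $B,\tilde B$. If $|W|\le N$ and $x\ge1$, then
\[
\E\, x^{|W\cap\tilde W|}\le(1+Cxh/n)^N\Lambda^{|B\cap\tilde B|},
\]
where $\Lambda=1+Cx/(n\rho)$ for simple plans and $\Lambda=e^\omega$ for block plans.
\end{lemma}

\begin{proof}
For each pick $i$, let $Y_i$ be the set of arcs covering its pair in a simple plan, or the set $Y(A)$ in a block plan. Given the earlier picks, each arc of $Y_i$ is chosen with probability at most $2/|Y_i|$. For picks $i$ of $W$ and $j$ of $\tilde W$, put $c_{ij}=4|Y_i\cap Y_j|/(|Y_i||Y_j|)$. This is zero unless they belong to the same line. Expanding over subsets of $W\cap\tilde W$ gives
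\[
\E\, x^{|W\cap\tilde W|}\le\prod_i\Big(1+x\sum_jc_{ij}\Big),
\]
where each sum has at most $h$ non-zero terms. For simple plans, Lemma~\ref{reservoir}(i) gives $c_{ij}=O(1/n)$ if the two pairs differ, and $c_{ij}=O(1/(n\rho))$ if they agree. The result follows.

For block plans, let the two sets in a line be $A$ and $\tilde A$, with $|A\cap\tilde A|=I$. Consider the probability that a $\rho$-random set meets both in exactly $k$ elements, divided by the product of the two separate probabilities. This ratio equals
\[
\sum_l\binom Il\frac{\binom{s-I}{k-l}^2}{\binom sk^2}\rho^{-l}(1-\rho)^{l-I}
\le(1-\rho)^{-I}\Big(1+\frac{k^2}{s^2\rho}\Big)^I\le e^{5\rho\omega^2I}.
\]
By Lemma~\ref{reservoir}(ii), $c_{ij}=O(e^{5\rho\omega^2I}/n)$. The line has $h\le1/(10\rho\omega)$ picks, so the exponential factors contribute at most $e^{\omega I}$ in total.
\end{proof}

\subsubsection{Third step: Resampling}

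We now describe one \emph{round}, with parameters $q,\theta'\in(0,1]$. Let $B$ be a random demand and $W$ a random plan for it. Independently, let the \emph{batch} $R$ contain each reservoir arc with probability $q$, and let an auxiliary set $U$ contain each pair with probability $\theta'$. Sample $(B',W')$ from the conditional distribution of $(B,W)$ given the two sets $R\cup W$ and $U\cup B$. Then $(B',W')$ has the same distribution as $(B,W)$, and
\[
B'\subset U\cup B,\qquad W'\setminus R\subset W\cap W'.
\]
The \emph{new demand} is $B'$ with every pair removed whose responsible arc lies in $R$.

\begin{lemma}\label{round}
Suppose that $B$ is $\theta$-spread, and that always $|B|\le M$ and $|W|\le N$. Let $z\ge1$, and let $\Lambda$ be as in Lemma~\ref{collide} with $x=z/q$. Then
\[
\Pb\big(|W\cap W'|\ge N/4\big)\le2\left[z^{-N/4}\Big(1+\frac{Czh}{nq}\Big)^N\Big(1+\frac{\theta\Lambda}{\theta'}\Big)^M\right]^{1/2}.
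\]
Conditional on any value of $R$, the new demand is $(\theta+\theta')$-spread. If the plan is simple and no line ever holds more than $h$ pairs, then it is also $(\theta+O(h\rho))$-spread.
\end{lemma}

\begin{proof}
Given $(B,W)$, the distribution of $(R\cup W,U\cup B)$ has density
\[
L_{B,W}=q^{-|W|}(\theta')^{-|B|}\,\mathbf 1\{W\subset R,\ B\subset U\}
\]
with respect to that of $(R,U)$. Let $L$ be the average of these densities over $(B,W)$. For any $\delta>0$, the observed sets have $L<\delta$ with probability at most $\delta$. Let $(\tilde B,\tilde W)$ be an independent copy of $(B,W)$. By Bayes' formula, the probability in the lemma is at most
\[
\delta+\delta^{-1}\,\E\big[L_{B,W}L_{\tilde B,\tilde W}\mathbf 1\{|W\cap\tilde W|\ge N/4\}\big]
\le\delta+\delta^{-1}z^{-N/4}\,\E\big[(z/q)^{|W\cap\tilde W|}(\theta')^{-|B\cap\tilde B|}\big].
\]
Apply Lemma~\ref{collide}. Since $\tilde B$ is $\theta$-spread, expanding over subsets of $B$ gives $\E(\Lambda/\theta')^{|B\cap\tilde B|}\le(1+\theta\Lambda/\theta')^M$. Optimising $\delta$ gives the stated bound.

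The new demand lies in $U\cup B$, which is $(\theta+\theta')$-spread and independent of $R$. For the last claim, note that the pairs of the new demand are covered by distinct arcs of $W$. Given $B$ and a pair $f\notin B$, at most $2h$ picks belong to the two lines of $f$. Each covers $f$ with conditional probability $O(\log n/(n\rho))=O(\rho)$. As $(B,W)$ is independent of $R$, the new demand contains a given set $T$ with probability at most $\sum_{T'\subset T}\theta^{|T'|}O(h\rho)^{|T\setminus T'|}$.
\end{proof}

We run a sequence of rounds, each starting from the distribution of the current demand conditional on the batches so far. Some outcomes are marked as \emph{failed}, and have empty demand. The mark is resampled together with the demand. Every other outcome $B$ satisfies the following condition.
\begin{quote}
$(*)$\quad There is a typical $\sigma$ with $B\subset B(\sigma)$ such that every pair of $B(\sigma)\setminus B$ is covered by an arc of one of the batches so far.
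\end{quote}
We start from $B_0$, which is failed if $\sigma$ is not typical. A pair $(u,v)$ is held by its row if $u\notin Z$, and by its column otherwise. This is possible by (a). In each round we also mark the outcome as failed if $|W\cap W'|\ge N/4$. Since resampling preserves the distribution, the overall probability of failure increases by at most the bound in Lemma~\ref{round}. Let $\Phi_0=n^{3/2}/\log^{18}n$.

\medskip\noindent\textbf{Stage 1.} Let $s$ decrease through the powers of $2$ with $1/(\rho\omega)\le s<b$. At scale $s$ we use block plans. Let $\Phi$ be an upper bound on the number of pairs held by lines with more than $s$ and at most $2s$ pairs, initially $\Phi=nb$. Take $N=h\Phi/s$. If $B'$ has at least $3\Phi/4$ such pairs, then $|W'|\ge3N/8$. Unless the round fails, it then removes at least $kN/16\ge\Phi/200$ of them. So after each round we may replace $\Phi$ by $0.995\Phi$. We move to the next scale when $\Phi\le\Phi_0$. Lines that still hold more than $s$ pairs are not touched again until Stage 3.

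\medskip\noindent\textbf{Stage 2.} Use simple plans with $h$ equal to the last scale. Let $N$ bound the number of pairs in lines holding at most $h$ pairs, initially $N=nb$. After each round we replace $N$ by $N/4$, and we stop when $N\le\Phi_0$.

\medskip
These two stages have $O((\log\log n)^2)$ rounds. In each, if the demand is $\theta$-spread, take
\[
q=(p_0-p_1)/\sqrt\omega,\qquad z=\sqrt\omega,\qquad\theta'=e^{2\omega}\theta.
\]
Then $zh/(nq)=O(1)$, $\Lambda\le e^\omega$, $M\le nb$ and $N\ge n^{3/2}/\log^{19}n$. Hence $M\theta\Lambda/\theta'\le N$, and the round fails with probability at most $e^{-N}$. Each round multiplies $\theta$ by at most $e^{3\omega}$. By Lemma~\ref{spread}, the demand is $e^{-\omega^2/2}$-spread at the end of Stage 2. It then has size $O(\Phi_0\log\log n)\le n^{3/2}/\log^{17}n$.

Next we change which lines hold the pairs. View the pairs of $B$ with both ends outside $Z^+$ as the edges of a bipartite graph between rows and columns. By $(*)$ and (c), a subgraph of minimum degree $\delta$ has at least $\delta(\delta-1)/\log^2n$ rows. So $\delta^2(\delta-1)\le|B|\log^2n$, which gives $\delta=O(\sqrt n/\log^5n)$. Repeatedly delete a line of minimum degree, and let it hold its remaining pairs. A pair with an end in $Z^+$ is given to the line of an end outside $Z^+$ if there is one, and otherwise to the line of an end outside $Z$. Now every line holds at most $h=O(\sqrt n/\log^5n)$ pairs.

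\medskip\noindent\textbf{Stage 3.} Use simple plans with this $h$, and with
\[
q=(p_0-p_1)/\log^2n,\qquad z=\log n,\qquad\theta'=1.
\]
Let $M=N$ decrease through the powers of $4$, from the first one above $n^2$ down to $4$. A round that does not fail leaves fewer than $N/4$ pairs. There are $O(\log n)$ rounds and $h\rho=O(\log^{-4.5}n)$. So by the last part of Lemma~\ref{round}, we have $\theta=O(\log^{-3.5}n)$ throughout. Since $\Lambda=O(\log^3n)$ and $zh/(nq)=o(1)$, a round fails with probability at most $2(2z^{-1/4})^{N/2}$. These bounds sum to $o(1)$.

\medskip
The final demand is empty, and whp it has not failed. By $(*)$, whp there is a $\sigma$ such that the batches cover all of $B(\sigma)$. The values of $q$ sum to less than $p_0-p_1$, so we may couple the batches to lie in $G(p_0)$.

Orient the unflagged edges of $G(p_1)$ by $D$ if they are fixed and by $\sigma$ if they are free. Give the reservoir edges their prescribed directions. Finally, orient the two flagged paths of each sparse pair in opposite directions, which causes no conflicts by Lemma~\ref{typical}. Every pair now has a directed path of length at most $2$. \qed

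\subsection{Proof of Proposition~\ref{upper}}

Here we adapt the recolouring argument of \cite{hr2}. Let $D^*$ contain each arc independently with probability $p^*$, where $(1-p^*)^2=1-p$, so $p^*\ge p/2$. Its underlying graph is $G\sim\Gnp$. Obtain an orientation $D$ of $G$ by deleting one arc from each directed $2$-cycle.

The expected number of $r$-paths between two given vertices which use an edge of a $2$-cycle is $O^*(p)$. By Lemma~\ref{overlap}(i) and the bound on edge-disjoint paths, whp no pair has more than a constant number $C_1$ of them. Let $L=\lceil9/\epsilon\rceil$ and $K=rL+C_0+C_1$. Call a pair \emph{dangerous} if it has at most $K$ directed $r$-paths in $D^*$.

Fix $L$ distinct pairs and a bounded set $W$ of vertices containing them. Let $X$ count their directed $r$-paths in $D^*$ with all inner vertices outside $W$. By the calculation in Lemma~\ref{overlap}, the expected number of pairs of such paths sharing an arc is $o(1)$. Janson's inequality \cite[Theorem 2.14]{jlr} therefore gives
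\begin{equation}\label{janson}
\Pb(X\le KL)\le e^{-(1-o(1))\E X}\le n^{-(1+\epsilon/2)(1-1/r)L}.
\end{equation}
In the same way, since $c_r>2$, whp every two vertices are joined by more than $K$ paths of length $r$ in $G$.

We claim that whp there are no edge-disjoint $r$-paths $P_1,\dots,P_L$ in $G$ with the same ends $u,v$, together with $r$-paths $Q_1,\dots,Q_L$ joining distinct dangerous pairs, such that each $Q_i$ shares an edge with $P_i$. The union of these paths has $k\le2(r-1)L$ vertices other than $u$ and $v$. It stays connected when one edge is deleted from each of $P_2,\dots,P_L$, so it has at least $k+L$ edges. The expected number of such unions, ignoring dangerousness, is
\[
O(n^2d^{2(r-1)L}p^L)=O^*(n^{2+(1-1/r)L}).
\]
Apply (\ref{janson}) with $W$ the vertex set of the union. The event there is independent of the edges inside $W$. The claim thus fails with probability $O^*(n^{2-\epsilon L/3})=o(1)$.

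Now go through the dangerous pairs. For each, choose an $r$-path of $G$ joining it which shares no edge with the paths chosen earlier, and direct this path as required. A chosen path meets at most $r$ members of any edge-disjoint family. By the claim, fewer than $rL$ members of any edge-disjoint family of $r$-paths with common ends ever contain a chosen edge. So by Lemma~\ref{overlap}(i) a path is always available, and every pair that is not dangerous keeps one of its directed paths in $D$. \qed

\subsection{Proof of Proposition~\ref{few}}

\subsubsection{Overview}

We give a pair $f$ the weight $s^{k_f}$. If all pairs are joined, the total weight is negligible for very small $s$. As we increase $s$, the total can grow quickly only if some edges lie on the paths of unusually many heavy pairs, and we put those edges into $S$. The main point is that such an edge can be recognised after it has been deleted, even if a constant fraction of the other edges is deleted too. By Lemma~\ref{predict}, there are then few of them. The weights are recovered after the deletions by an estimator with alternating signs, of the type introduced by Good and Toulmin \cite{gt}.

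We may assume $\epsilon\le1/(2r)$, and it is enough to prove the proposition with $mn^{4\epsilon}$ in place of $mn^\epsilon$. Put $c=\epsilon/8$. A \emph{weighting} is a function $\alpha:V\to(0,1]$ whose values are powers of $e^{-1/n}$. Its \emph{cost} is $\sum_u\log(1/\alpha_u)$. We only use weightings of cost $O(n\log n)$, and these can be described by $O(n\log n)$ bits. For $f=(u,v)$, let
\[
w_f(S,s,\alpha)=\begin{cases}0&\text{if $f$ is $S$-joined,}\\ \alpha_u\alpha_vs^{k_f}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{phase}
There is a constant $C_1$ such that, for each fixed $0<\zeta<1/2$, whp the following holds for every digraph $D$ in $G$ of diameter at most $r$. Suppose that $\sum_fw_f(S,\zeta,\alpha)\le X$, where $X=n^{2-ic}\ge mn^\epsilon$ for an integer $i\ge0$. Then we can add $O(m/\log n)$ edges to $S$, and increase the cost of $\alpha$ by at most $C_1\zeta n\log n$, to obtain $S'$ and $\alpha'$ with
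\[
\sum_fw_f(S',\zeta/2,\alpha')\le Xn^{-c}.
\]
\end{lemma}

To deduce the proposition, start with $S=\emptyset$, $\alpha\equiv1$, $X=n^2$, and $\zeta$ so small that $2C_1\zeta\le\epsilon^2$. After a bounded number of applications of the lemma, the total weight is less than $mn^\epsilon$ and the cost is at most $\epsilon^2n\log n$. So $U=\{u:\alpha_u\ge n^{-\epsilon}\}$ has at least $(1-\epsilon)n$ vertices. Choose $\gamma$ so that the final value of $\zeta$ satisfies $\zeta^\gamma\ge e^{-\epsilon}$. Each $(\gamma,S)$-weak pair in $U$ has weight at least $n^{-3\epsilon}$, so there are at most $mn^{4\epsilon}$ of them. It remains to prove Lemma~\ref{phase}.

\subsubsection{First step: Collecting the heavily loaded edges}

Let $\phi_f=w_f(S,\zeta,\alpha)$, and let $N_f(e)$ be the number of short paths of $G$ between the ends of $f$ which contain the edge $e$. By Lemma~\ref{overlap}, $N_f(e)=O(1)$ and $\sum_eN_f(e)=O(\log n)$. So by adding $O(m/\log n)$ edges to $S$, we obtain a set $S_0$ such that
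\begin{equation}\label{flat}
\sum_fN_f(e)\phi_f\le\frac{X\log^2n}m\qquad\text{for all }e\in E(G)\setminus S_0.
\end{equation}
Put $b=Xn^{-1-c}$ and $\theta=C_2bd^{r-1}/n$, where $C_2$ is a large constant depending only on $r$. Thus
\begin{equation}\label{theta}
\theta=\Theta(Xn^{-c}\log n/m).
\end{equation}
Let $j^*=\lceil3\log^2n\rceil$, and let $s_j=\frac\zeta2(1+1/\log n)^{j-j^*}$ for $0\le j\le j^*$.

We construct increasing sets $S_j$ and decreasing weightings $\alpha^j$, with $\alpha^0=\alpha$. Writing $w^j_f=w_f(S_j,s_j,\alpha^j)$, we maintain that the pairs containing any one vertex have total weight at most $b$. This holds for $j=0$, because $s_0\le n^{-2}$ and $k_f\ge1$ for every $f$. It is the only place where we use the diameter of $D$.

For $e\in E(G)\setminus S_j$, let $w^j_f(e)$ be the weight of $f$ computed after deleting $e$ from $D$. Define the \emph{load} of $e$ by
\[
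\ell_j(e)=\sum_fN_f(e)w_f^j(e).
\]
Obtain $S_{j+1}$ by adding to $S_j$ all edges of load greater than $\theta$. If $f=(u,v)$ is not $S_{j+1}$-joined, then each of its $k_f$ directed paths has an edge $e\notin S_{j+1}$, and this edge has $w_f^j(e)\ge\alpha_u^j\alpha_v^js_j^{k_f-1}$. Since $k_f\le C_0\log n$,
\[
\alpha_u^j\alpha_v^j\big(s_{j+1}^{k_f}-s_j^{k_f}\big)=O\Big(\frac{s_j}{\log n}\Big)\sum_{e\notin S_{j+1}}N_f(e)w_f^j(e).
\]
So passing to $S_{j+1}$ and $s_{j+1}$ causes increases in weight totalling $O(s_jm\theta/\log n)=O(s_jbn)$.

At each vertex whose pairs now have total weight $b'>b$, multiply $\alpha^j$ by $b/b'$ and round down. This defines $\alpha^{j+1}$ and restores our condition, at a cost of $O(s_jn)+1$. The total cost is $O(\zeta n\log n)$, with a constant that does not depend on $\zeta$. At the end $s_{j^*}=\zeta/2$, and the total weight is at most $nb=Xn^{-c}$.

It remains to show that $t=|S_{j^*}\setminus S_0|$ is $O(m/\log n)$. From now on, implicit constants may depend on $\zeta$.

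\subsubsection{Second step: Estimating the weights from a sample}

Let $\tau=\zeta/(4r)$. Let $G'$ contain $S_0$ and each other edge of $G$ with probability $1-\tau$. Let $G''$ contain each edge of $G$ with probability $1-\tau$. All these choices are independent, and probabilities now refer only to them.

Fix $j$. For a short directed path $P$ of $D$, let $x_P=0$ if all its edges are in $S_j$, and $x_P=s_j$ otherwise. For $f=(u,v)$, define
\[
\psi_f=\alpha_u^j\alpha_v^j\sum_{\mathcal Q}(1-\tau)^{-|E(\mathcal Q)\setminus S_0|}\prod_{P\in\mathcal Q}(x_P-1).
\]
The sum is over all sets $\mathcal Q$ of short directed paths from $u$ to $v$ whose combined edge set $E(\mathcal Q)$ lies in $G'$. Taking expectations term by term gives
\begin{equation}\label{unbiased}
\E\psi_f=w_f^j,\qquad\E[\psi_f\mid e\notin G']=w_f^j(e)\quad(e\notin S_j).
\end{equation}
We claim that also
\begin{equation}\label{psismall}
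|\psi_f|=O(1)\qquad\text{and}\qquad\E|\psi_f|=O(\phi_f),
\end{equation}
even after conditioning on the states of a bounded number of edges.

If $f$ is $S_0$-joined, the terms cancel in pairs and $\psi_f=0$. Otherwise, by Lemma~\ref{overlap}(i), all but $C_0$ of the paths are edge-disjoint from all the others. Each such path $P$ contributes to the sum an independent factor $1-(1-x_P)\mathbf 1\{P\subset G'\}/q_P$, where $q_P=\Pb(P\subset G')\ge1-r\tau$. The absolute value of this factor is at most $1$, and has mean at most $2(1-q_P)+x_P\le\zeta$. The remaining paths contribute a bounded factor. This proves (\ref{psismall}).

Let $\Psi$ and $W$ be the matrices with entries $\psi_f$ and $w_f^j$, and zero diagonal. Two entries $\psi_f,\psi_{f'}$ in the same row are independent unless their paths share an edge outside $S_0$. In that case, conditioning on the boundedly many shared edges shows that their covariance is $O(\phi_f\phi_{f'})$. By (\ref{flat}), the variances of the row sums of $\Psi$ therefore add up to
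\[
O(X)+O(1)\sum_{e\notin S_0}\Big(\sum_fN_f(e)\phi_f\Big)^2=O^*(X^2/m).
\]
The same holds for columns. Let $\Delta$ be the sum of the absolute values of all row and column sums of $\Psi-W$. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the entrywise norms. By Cauchy--Schwarz and (\ref{psismall}),
\begin{equation}\label{norms}
\E\Delta=O^*(Xd^{-1/2}),\qquad\E\|\Psi\|_1=O(X),\qquad\E\|\Psi\|_2=O(\sqrt X).
\end{equation}

\subsubsection{Third step: Recognising the collected edges}

For every possible edge $e$, whether in $G$ or not, let $N''_f(e)$ count the short paths between the ends of $f$ which contain $e$ and have all their other edges in $G''$. Put
\[
T_j(e)=\sum_f\psi_fN''_f(e),
\]
and say that $e$ is \emph{listed} if $T_j(e)>\theta/4$ for some $j$.

\begin{lemma}\label{listsmall}
With probability $1-o(1)$, at most $n^{2-c}$ possible edges are listed.
\end{lemma}

\begin{proof}
Averaged over $G$, the graph $G''$ is distributed as $\mathcal G(n,(1-\tau)p)$. So whp $G$ is such that, with probability $1-o(1)$, the graph $G''$ satisfies the degree and norm bounds used in (\ref{powers}), with $d''=(1-\tau)d$ in place of $d$. Condition on such a $G''$, and let $A$, $E$ and $K_i$ refer to it. This does not affect $\Psi$.

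Fix $j$. For $e=xy$, compare $T_j(e)$ with the sum of the $(x,y)$ and $(y,x)$ entries of $\sum_{i+l=r-1}A^i\Psi A^l$. The difference comes from paths shorter than $r$ and from walks with a repeated vertex. Each pair $f$ has $O(d^{r-2})$ of these over all $e$. So the absolute differences sum to $O(d^{r-2}\|\Psi\|_1)$. Next,
\[
A^i\Psi A^l=E^i\Psi E^l+K_i\Psi A^l+E^i\Psi K_l,
\]
and $\|E^i\Psi E^l\|_1\le n\|E^i\Psi E^l\|_2=O(nd^{(r-1)/2}\|\Psi\|_2)$.

In the other two terms, replace each non-zero $K_a$ by $(d'')^aJ/n$. By (\ref{powers}), this changes them by $O(d^{r-4/3}\|\Psi\|_1)$ in the norm $\|\cdot\|_1$. They now depend on $\Psi$ only through its row and column sums, so replacing $\Psi$ by $W$ changes them by $O(d^{r-1}\Delta)$. The row and column sums of $W$ are at most $b$. Hence the resulting matrices have entries of absolute value at most $b(3d)^{r-1}/n$. If $C_2$ is large enough, they contribute at most $\theta/8$ to each $T_j(e)$.

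Since $n^2/d^{r-1}\le m\le Xn^{-\epsilon}$, it follows from (\ref{norms}) that
\[
\E\sum_e\max\{T_j(e)-\theta/8,0\}=O^*\big(d^{r-4/3}X+nd^{(r-1)/2}\sqrt X\big)=O^*\big(d^{r-1}Xn^{-\epsilon/2}\big).
\]
This is $O^*(\theta n^{2-3c})$. So the expected number of listed edges is $O^*(n^{2-3c})$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{listed}
Each edge $e\in S_{j^*}\setminus S_0$ is, with probability bounded away from $0$, listed and absent from $G'\cup G''$.
\end{lemma}

\begin{proof}
Let $e\in S_{j+1}\setminus S_j$, and condition on $e\notin G'\cup G''$, an event of probability $\tau^2$. By (\ref{unbiased}) and the independence of $G'$ and $G''$,
\[
\E T_j(e)\ge(1-r\tau)\ell_j(e)\ge\theta/2.
\]
Now $T_j(e)$ is a function of independent bits, at most two for each edge. Write it as a sum with one term for each unordered pair. By Lemma~\ref{overlap}(i), two terms depend on at most $2rC_0$ common bits.

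Expand each term in the orthogonal basis of products of centred bits. This gives $T_j(e)=Q+Q'$, where $Q$ collects the products of degree at most $2rC_0$, so $\E Q\ge\theta/2$. A product of higher degree occurs in at most one term. Hence, by (\ref{psismall}), (\ref{flat}) and (\ref{theta}),
\[
\E(Q')^2=O\Big(\sum_fN_f(e)\phi_f\Big)=O^*(X/m)=o(\theta^2).
\]
By Lemma~\ref{poly}, $Q\ge\theta/2$ with probability bounded away from $0$. By Chebyshev's inequality, $|Q'|<\theta/4$ with probability $1-o(1)$.
\end{proof}

By Lemmas~\ref{listsmall} and \ref{listed}, there is an outcome in which the list has size at most $n^{2-c}$ and contains $\Omega(t)$ edges of $G$ outside $F=G'\cup G''$. The list can be computed from $F$ by a fixed rule, given the following advice:
\begin{itemize}
\item for each edge of $F$, its directions in $D$ and its membership of $G'$, $G''$, $S_0$ and $S_{j^*}$;
\item for each edge of $F$ in $S_{j^*}\setminus S_0$, the step at which it was added;
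\item the value of $X$ and the weightings $\alpha^j$.
\end{itemize}
This takes $O(m+t\log\log n)$ bits. Apply Lemma~\ref{predict} to this rule, replacing any list that is too long by the empty list. We obtain $t=O((m+t\log\log n)/\log n)$, and so $t=O(m/\log n)$. This proves Lemma~\ref{phase}, and with it Proposition~\ref{few}. \qed

\subsection{Proof of Proposition~\ref{many}}

\subsubsection{Overview}

We choose a set $R$ of sources and a set $T$ of targets with few walks between them, and consider the possible in-neighbourhoods of each target. If there are few weak pairs, then the out-neighbourhood of a typical source counts against a small proportion of these possibilities. After $o(n)$ sources, so few possibilities remain that the random graph cannot contain them for many targets. This is a weighted form of the container method of Kleitman and Winston \cite{kw}.

Let $D$, $S$ and $U$ be as in the proposition, and suppose that $U$ contains at most $mn^{\epsilon/20}$ weak pairs. The properties of $G$ that we use will not depend on $D$, $S$ or $U$.

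\subsubsection{First step: Sources and targets}

Choose $\delta\le\epsilon/20$ small in terms of $\gamma$, with $1/\delta$ an integer. Fix in advance a partition of $V$ into $1/\delta$ parts of almost equal size. Whp the following hold for any two distinct parts $R,T$, where $H=V\setminus(R\cup T)$.
\begin{enumerate}[(a)]
\item Any two vertices are joined by at most $\frac\gamma2\log n$ short paths which have length less than $r$ or an inner vertex outside $H$.
\item Let $u\in R$, and let $F$ be a set of at most $\delta d$ of its neighbours in $H$. Then at most $d$ vertices of $T$ are joined to $u$ by more than $\frac\gamma2\log n$ paths of length $r$ with second vertex in $F$ and all inner vertices in $H$.
\end{enumerate}
In (a), the expected number of paths is $O(\delta\log n)$, so Lemma~\ref{overlap}(i) and the bound on edge-disjoint paths apply. For (b), reveal the edges inside $H\cup R$. Walks of length $r-2$ from $F$ within $H$ reach at most $2\delta d^{r-1}$ vertices. By (\ref{chernoff}), each vertex of $T$ has $\frac\gamma3\log n$ neighbours among them with probability at most $n^{-2}$, independently. So $d$ vertices do so with probability at most $n^{-d}$, while there are at most $n2^{2d}$ choices of $u$ and $F$. Finally, by Lemma~\ref{overlap}(i), all but $C_0$ of the paths to a given vertex have distinct last edges.

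Discard the parts with less than half of their vertices in $U$. At least $(1-\epsilon/4)n^2$ pairs in $U$ have their ends in different remaining parts. So we can choose two remaining parts $R,T$ such that the pairs in $(R\cap U)\times(T\cap U)$ have on average at most $(1-1/r-3\epsilon/4)\log n$ directed walks of length $r$.

Let $A_u\subset H$ be the set of out-neighbours in $H$ of $u\in R$, and $B_v\subset H$ the set of in-neighbours in $H$ of $v\in T$. Let $M(x,y)$ count the directed walks of length $r-2$ from $x$ to $y$ in $D[H]$, and write $M(X,Y)$ for the sum over $X\times Y$. By (\ref{powers}),
\[
M(X,Y)\le2|X||Y|d^{r-2}/n+o(nd^{r-2}).
\]
Let $\xi>0$ be a small constant, to be chosen last. The weak regularity lemma \cite{fk} gives a partition of $H$ into boundedly many classes and a matrix $M_0$, constant on products of classes and with entries in $[0,2d^{r-2}/n]$, such that
\begin{equation}\label{cut}
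|M(X,Y)-M_0(X,Y)|\le\xi nd^{r-2}\qquad\text{for all }X,Y\subset H.
\end{equation}
(The usual proof by repeated refinement applies to $M$. For any partition with boundedly many classes, truncating the block averages at $2d^{r-2}/n$ changes them by $o(nd^{r-2})$ in total, so the sum of their squares bounds the number of refinements.) We obtain the partition and $M_0$ from $D[H]$ by a fixed rule. The \emph{profile} of a subset of $H$ lists the sizes of its intersections with the classes. Note that $M_0(A,B)$ depends only on the profiles of $A$ and $B$.

Each vertex lies in at most $2d$ of the sets $A_u$ and at most $2d$ of the sets $B_v$. By (\ref{cut}), replacing $M$ by $M_0$ changes the sum of $M(A_u,B_v)$ over $(R\cap U)\times(T\cap U)$ by $O(\xi n^2\log n)$. So for small $\xi$, the average of $M_0(A_u,B_v)$ is at most $(1-1/r-\epsilon/2)\log n$. Call $u\in R\cap U$ and $v\in T\cap U$ \emph{partners} if $(u,v)$ is not $S$-joined and
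\begin{equation}\label{partners}
M_0(A_u,B_v)\le(1-1/r-\epsilon/4)\log n.
\end{equation}

Only $o(n^2)$ pairs are $S$-joined. Indeed, $G$ has $o(n^2)$ paths of length less than $r$. By the bound on the norm of $A-pJ$, the number of paths of length $r$ in $S$ is at most
\[
(2d)^{r-3}\sum_{x,y}\deg_S(x)A(x,y)\deg_S(y)=O\big(d^{r-3}(p|S|^2+d^{3/2}|S|)\big)=o(n^2).
\]
By Markov's inequality, there are therefore at least $\kappa n^2$ pairs of partners, where $\kappa=\epsilon\delta^2/20$.

\subsubsection{Second step: Narrowing down the neighbourhoods}

Give each set $B\subset H$ the mass $\mu(B)=p^{|B|}$, so that the total mass is at most $e^d$. Call a family of sets \emph{thin} if its mass is at most $e^{-Kd}$, where $K$ is a large constant.

Suppose that a fixed rule assigns a thin family to each vertex of $R\cup T$, given $G[H]$ and a string of at most $C'm$ bits. Here $C'$ will depend only on $C$. Call a vertex \emph{caught} if its neighbourhood contains a member of its family. Given $G[H]$ and the string, vertices are caught independently, each with probability at most $e^{-Kd}$. So $\kappa n/8$ vertices are caught with probability at most $2^ne^{-K\kappa m/8}$. We choose $K$ large in terms of $C'$ and $\kappa$. Then whp,
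\begin{equation}\label{caught}
\text{for every string, fewer than $\kappa n/8$ vertices are caught.}
\end{equation}

For each $v\in T$ we maintain a function $\phi_v$ on the subsets of $H$, which only decreases. Initially it is $1$ on the sets with the profile of $B_v$, and $0$ elsewhere. Let $W_v=\sum_B\phi_v(B)\mu(B)$, and call $v$ \emph{active} while $W_v\ge e^{-2Kd}$.

Suppose $u$ has an active partner. Let $\nu_u$ be the distribution obtained by choosing an active partner $v$ uniformly, and then a set $B$ with probability $\phi_v(B)\mu(B)/W_v$. Call a set $A$ with the profile of $A_u$ \emph{useful} if there is $A^-\subset A$ with $|A\setminus A^-|\le\delta d$ and
\[
\nu_u\big(M(A^-,B)=0\big)\ge\beta,\qquad\text{where }\beta=n^{-(1-1/r)+\epsilon/8}.
\]

\begin{lemma}\label{useful}
If $\xi$ is small enough, then the sets with the profile of $A_u$ that are not useful form a thin family.
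\end{lemma}

\begin{proof}
We use the following count twice. Suppose that after each sequence of vertices, at most $\eta n$ choices of the next vertex are declared exceptional. Then the sets all of whose orderings have at least $\lambda d$ exceptional terms have total mass at most
\begin{equation}\label{count}
\sum_a\frac{(2np)^a}{a!}\,\eta^{\lambda d}=e^{2d}\eta^{\lambda d}.
\end{equation}

Let $h=\epsilon\log n/(20d)$. Go through the elements of $A$ in any order, keeping a function $g(B)$ which is initially $1$. Let $\nu$ be the probability distribution proportional to $g\nu_u$. Call the next vertex $x$ exceptional if
\[
\E_\nu\big[(1+M_0(x,B))M(x,B)-M_0(x,B)\big]>h.
\]
If $x$ is not exceptional, put it in $A^-$ and multiply $g(B)$ by $(1+M_0(x,B))\mathbf 1\{M(x,B)=0\}$.

Since $\mathbf 1\{M(x,B)=0\}\ge1-M(x,B)$, each step multiplies $\E_{\nu_u}g$ by at least $1-h$. As $|A|\le2d$, we always have $\E_{\nu_u}g\ge n^{-\epsilon/8}$. Also, by (\ref{partners}), $g(B)\le e^{M_0(A,B)}\le n^{1-1/r-\epsilon/4}$ on the support of $\nu_u$. At the end $g$ vanishes unless $M(A^-,B)=0$, so this event has probability at least $\beta$. Hence, if $A$ is not useful, every ordering of it has more than $\delta d$ exceptional terms. By (\ref{count}), it suffices to show that at most $\eta_1n$ vertices are exceptional at each step, where $e^2\eta_1^\delta=e^{-K}$.

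The bounds on $g$ and $W_v$ give $\nu\le e^{3Kd}\mu$. Let $\pi(y)=\nu(y\in B)$, so $\sum_y\pi(y)\le2d$. Take a small constant $\lambda>0$, and then $\eta_2>0$ small in terms of $\lambda$ and $K$. The set $Y=\{y:\pi(y)>2p/\eta_2\}$ has at most $\eta_2n$ elements. By (\ref{count}), $\nu(|B\cap Y|\ge\lambda d)=o(1)$, and so $\sum_{y\in Y}\pi(y)\le2\lambda d$. The columns of $M$ and $M_0$ have sums at most $2d^{r-2}$. Using this on $Y$, and (\ref{cut}) outside $Y$, we obtain
\[
\sum_x\big|\E_\nu[M(x,B)-M_0(x,B)]\big|\le(8\lambda+4\xi/\eta_2)d^{r-1}.
\]
Moreover $M_0(x,B)\le4d^{r-1}/n=o(1)$, so $\sum_x\E_\nu[M_0(x,B)M(x,B)]=o(d^{r-1})$. Since $hn=\Theta(d^{r-1})$, at most $\eta_1n$ vertices are exceptional, provided first $\lambda$ and then $\xi$ are small enough.
\end{proof}

Call $u\in R\cap U$ \emph{eligible} if it has at least $\kappa n/4$ active partners, it is in at most $dn^{\epsilon/16}$ weak pairs within $U$, and $A_u$ is useful. As long as there is an eligible vertex $u$, choose one, together with a corresponding set $A_u^-$. For each active partner $v$ of $u$, halve $\phi_v(B)$ on all sets $B$ with $M(A_u^-,B)=0$.

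Each step decreases $\sum_v\log W_v$ by at least $\beta\kappa n/8$. Each $\log W_v$ starts at no more than $d$, falls by at most $\log2$ in a step, and stops changing once it is below $-2Kd$. So the procedure ends after $O(d/\beta)=O^*(n^{1-\epsilon/8})$ steps. We will show that there is still an eligible vertex at the end.

If a step halves $\phi_v(B_v)$, then by (a) and (b) the pair $(u,v)$ is weak, apart from at most $d$ choices of $v$. The total number of such halvings is therefore $O^*(dn^{1-\epsilon/16})=o(nd)$. Thus $\phi_v(B_v)\ge2^{-d}$ for all but $o(n)$ vertices $v$.

At the end, assign to each inactive $v\in T$ the family $\{B:\phi_v(B)\ge2^{-d}\}$. It has mass at most $2^de^{-2Kd}$, so it is thin. Assign to each $u\in R$ with an active partner the thin family of Lemma~\ref{useful}, and to all other vertices the empty family. These families can be computed from $G[H]$ and the following advice:
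\begin{itemize}
\item the digraph $D[H]$, and the edges of $S$ with their directions in $D$;
\item the set $U$, and the profiles of all $A_u$ and $B_v$;
\item the sequence of chosen vertices $u$ and sets $A_u^-$.
\end{itemize}
The first item takes $O(m)$ bits, with a constant depending only on $C$, and the others take $o(m)$ bits. So (\ref{caught}) applies.

All but $o(n)$ inactive vertices are caught, so fewer than $\kappa n/2$ vertices are inactive. At least $\kappa n^2/2$ pairs of partners thus have an active target, and so at least $\kappa n/4$ vertices $u$ have $\kappa n/4$ active partners. By our assumption on $U$, only $o(n)$ of these are in more than $dn^{\epsilon/16}$ weak pairs. By (\ref{caught}), the set $A_u$ is useful for all but $\kappa n/8$ of them. Hence some vertex is eligible, a contradiction. \qed

\end{document}
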